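# The diffusive limit of the generalized Carleman model for arbitrary data, and selection of the maximal solution

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the diffusive limit of the $2n$-velocity Carleman model on $\mathbb R^n$ with collision rate $(a+b)^\alpha$, in the fast diffusion range $0<\alpha\le1$. For $\alpha<1$, and for $\alpha=1$ in the plane, we prove convergence for all time and for all nonnegative locally integrable data. In the planar case the limit equation $\rho_t=\Delta\log\rho$ can have infinitely many solutions. We show that the kinetic model selects the instantaneously complete Ricci flow, which loses mass at rate exactly $4\pi$. For $\alpha=1$ and $n\ge3$ we identify the limit and find its exact lifetime for data with a tail $A|x|^{-2}$.

## 1. Introduction

Let $n\ge2$, $0<\alpha\le1$ and $V=\{\pm e_1,\dots,\pm e_n\}$. Write $\langle f\rangle=\frac1{2n}\sum_{v\in V}f_v$. The generalized Carleman model is

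$$
\mathcal K^\varepsilon[u]_v:=\partial_tu_v+\frac1\varepsilon v\cdot\nabla u_v-\frac1{\varepsilon^2}Q_v(u)=0,\qquad u(0)=g\ge0,\tag{1}
$$

where

$$
Q_v(u)=\frac1{2n}\sum_{v'\in V}(u_v+u_{v'})^\alpha(u_{v'}-u_v).
$$

Let $u^\varepsilon$ be its solution, and put $w^\varepsilon=\langle u^\varepsilon\rangle$ and $w_0=\langle g\rangle$. The formal limit as $\varepsilon\to0$ is

$$
\partial_tw=\Delta\Phi(w),\quad w(0)=w_0,\qquad
\Phi(w)=\begin{cases}\dfrac{w^{1-\alpha}}{2^\alpha n(1-\alpha)},&\alpha<1,\\[2mm] \dfrac1{2n}\log w,&\alpha=1.\end{cases}\tag{2}
$$

For $\alpha=1$ the total density $\rho=2nw$ satisfies $\rho_t=\Delta\log\rho$.

### Previous results

The one-dimensional theory is due to Kurtz [K], McKean [McK], Lions–Toscani [LT] and others. The paper [LT] also treats a different multidimensional model. Salvarani and Vázquez [SV] proved convergence for $n=1$ and all integrable data.

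For (1) with $n\ge2$, the best result I know is the main theorem of Choi and Lee [CL]. For $0<\alpha\le1$ it assumes that each $g_v$ differs by an integrable function from some $f_v\ge0$ satisfying

$$
\limsup_{|x|\to\infty}\frac{\log(1+f_v)}{|x|^2}<\infty,\qquad\text{and}\qquad \liminf_{|x|\to\infty}|x|^{2/\alpha}f_v>0\quad\text{if }\alpha\ge\frac2n.
$$

It gives space-time $L^1_{\rm loc}$ convergence, with the following limitations.

- For $\alpha\ge2/n$, all data of finite mass are excluded.
- Convergence is proved up to a time determined by the two tail constants and an unspecified factor $C(n,\alpha)$.
- Uniformity in time requires $g_v$ to be an $L^1$ perturbation of a $C^1$ function with integrable gradient.
- For $\alpha=1$ the limit is an unidentified weak solution, reached along subsequences unless uniqueness is known.

Later quantitative results [AZ, EMY] concern related continuous-velocity models on the torus. Evans, Morris and Yoldaş [EMY, §1.2] list the whole-space problem, especially $n=2$, $\alpha=1$, as open for their BGK model.

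### New results

A *solution* of (2) on $[0,T]$ is a function $w\ge0$ such that $w$ and $\Phi(w)$ belong to $L^1_{\rm loc}(\mathbb R^n\times[0,T])$ and

$$w(t)-w_0=\Delta\int_0^t\Phi(w)\,ds$$

in distributions for every $t$. It is *classical* if it belongs to $C([0,T];L^1_{\rm loc})$ and is smooth and positive for $t>0$.

For $w_0\in L^\infty_{\rm loc}$ and $\delta>0$ there is a unique classical solution $w_\delta\ge\delta$ with datum $w_0+\delta$. Define

$$Sw_0=\lim_{\delta\downarrow0}w_\delta .$$

The map $S$ is an $L^1$ contraction and therefore extends to $L^1_{\rm loc}$. These facts are proved in Section 4. We call $Sw_0$ the *maximal solution*, even after it has vanished, and write $S_tw_0$ for its value at time $t$.

We write $u^\varepsilon\Rightarrow w$ on an interval $I\subset[0,\infty)$ if, for every compact interval $I'\subset I$:

- $w^\varepsilon\to w$ in $C(I';L^1_{\rm loc})$;
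- each $u^\varepsilon_v\to w$ in $C(I';L^1_{\rm loc})$, provided $0\notin I'$.

**Theorem A.** *Let $0<\alpha<1$ and $n\ge2$, or let $\alpha=1$ and $n=2$. For every $0\le g\in L^1_{\rm loc}$, the whole family satisfies*

$$u^\varepsilon\Rightarrow Sw_0\quad\text{on }[0,\infty).$$

*For $\alpha<1$ the limit is the Herrero–Pierre solution of (2). For $\alpha=1$, $n=2$, the metric $4S_tw_0\,|dx|^2$ is the instantaneously complete Ricci flow, continued by zero after extinction. In particular, with $\rho^\varepsilon=\sum_vu_v^\varepsilon$ and $\rho_0=\sum_vg_v$,*

$$
\lim_{R\to\infty}\lim_{\varepsilon\to0}\int_{B_R}\rho^\varepsilon(t)\,dx=\Big(\int_{\mathbb R^2}\rho_0\,dx-4\pi t\Big)_+ .
$$

In the plane, solutions with the same integrable datum can lose mass at any constant rate at least $4\pi$ [DP1, VER]. The kinetic model, which conserves mass, selects the smallest rate.

**Theorem B.** *Let $\alpha=1$, $n\ge3$ and $0\le g\in L^1_{\rm loc}$. Define*

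$$
A_-=\sup\{A\ge0:(A|x|^{-2}-g_v)_+\in L^1\text{ for all }v\},
$$

$$
A_+=\inf\{A\ge0:(w_0-A|x|^{-2})_+\in L^1\},
$$

*and $T_\pm=\frac n{n-2}A_\pm\in[0,\infty]$.*

*(a) On $[0,T_-)$ we have $u^\varepsilon\Rightarrow Sw_0$, and $Sw_0$ solves (2).*

*(b) On $(T_+,\infty)$ we have $u^\varepsilon\Rightarrow Sw_0=0$.*

If $|x|^2g_v\to A$ at infinity for every $v$, then $T_-=T_+$. So both times are sharp. For integrable data $T_+=0$: all the mass escapes to infinity instantly in the limit.

Together these theorems strengthen [CL] throughout $0<\alpha\le1$. I make no claim about the window $[T_-,T_+]$ in Theorem B. Nor do I treat $\alpha\le0$, where the limit equation itself requires growth restrictions.

There are three main new ingredients:

1. a kinetic barrier that blows up at the boundary of a ball (Lemma 2);
2. an entropy–capacity estimate that produces the constant $4\pi$ (Proposition 6);
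3. a subsolution that remains valid where the diffusion approximation fails (Lemma 7).

Building barriers from a second-order expansion is an idea of [CL]. The use of entropy, the div–curl lemma and lifted data follows [LT, SV].

## 2. Comparison and barriers

We recall the basic theory; see [SV] and [CL, §§2–3]. Inequalities between vectors are componentwise.

The function $(a+b)^\alpha(b-a)$ is locally Lipschitz on $[0,\infty)^2$, antisymmetric, nonincreasing in $a$ and nondecreasing in $b$. For $g\in L^\infty_{\rm loc}$, integration along characteristics gives a unique global, locally bounded, nonnegative solution. It propagates with speed $1/\varepsilon$ and is continuous if $g$ is. Two solutions satisfy

$$
\partial_t\langle(u-\tilde u)_+\rangle+\varepsilon^{-1}\operatorname{div}\langle v(u-\tilde u)_+\rangle\le0,\tag{3}
$$

$$
\int\langle(u-\tilde u)_+\rangle(t)\,dx\le\int\langle(g-\tilde g)_+\rangle\,dx.\tag{4}
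$$

Every $0\le g\in L^1_{\rm loc}$ is an increasing limit of $g^j\in L^\infty_{\rm loc}$ with $\|g-g^j\|_{L^1(\mathbb R^n)}\to0$: truncate at a sufficiently high level on each unit cube. Thus (4) defines the mild solution for all such $g$, as in [CL].

We use the following **comparison principle**. Let $\underline u,\overline u\ge0$ be bounded and Lipschitz along characteristics in a bounded space-time domain $D$, with $\mathcal K^\varepsilon[\underline u]\le0\le\mathcal K^\varepsilon[\overline u]$. Suppose $\underline u_v\le\overline u_v$ at $t=0$ and wherever a $v$-characteristic enters $D$. Then $\underline u\le\overline u$ in $D$.

Indeed, $z_v=(\underline u_v-\overline u_v)_+$ satisfies $\dot z_v\le C\sum_{v'}z_{v'}$ along its characteristics, and Gronwall's lemma applies to $\max_v\|z_v(t)\|_\infty$.

For a smooth function $W>0$, put $k=(2W)^\alpha$ and

$$
a_v=-\frac{v\cdot\nabla W}k,\qquad b_v=-\frac{v\cdot\nabla a_v}k-\frac{\alpha a_v^2}{2W},\qquad W^\varepsilon_v=W+\varepsilon a_v+\varepsilon^2b_v .
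$$

**Lemma 1.** *Fix a point and a length $\lambda>0$. Put $G=W^{1-\alpha}\lambda^{-2}$ and $\kappa=\varepsilon/(\lambda W^\alpha)$. Suppose that at this point*

$$
|\nabla^jW|\le\Lambda W\lambda^{-j}\quad(j\le3),\qquad|\nabla^jW_t|\le\Gamma G\lambda^{-j}\quad(j\le2).
$$

*There are $C,\kappa_0>0$, depending only on $n,\alpha,\Lambda$, such that $\kappa\le\kappa_0$ implies*

$$
|W_v^\varepsilon-W|\le C\kappa W,\qquad\big|\mathcal K^\varepsilon[W^\varepsilon]_v-(W_t-\Delta\Phi(W))\big|\le C(1+\Gamma)\kappa G .
$$

*Proof.* For $\kappa\le1$, the product rule gives

$$
\varepsilon|a_v|\le C\kappa W,\qquad\varepsilon^2|b_v|\le C\kappa^2W,
$$

$$
\varepsilon|\nabla b_v|\le C\kappa G,\qquad\varepsilon|\partial_ta_v|+\varepsilon^2|\partial_tb_v|\le C\Gamma\kappa G .
$$

For $|h|\le W/2$, Taylor's formula gives

$$
-Q_v(W+h)=k(h_v-\langle h\rangle)+\frac{\alpha k}{2W}(h_v^2-\langle h^2\rangle)+O(k|h|^3W^{-2}).
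$$

Take $h=\varepsilon a+\varepsilon^2b$. Since $\langle a\rangle=0$ and $\varepsilon^{-2}kW\kappa^3=2^\alpha\kappa G$,

$$
-\varepsilon^{-2}Q_v(W^\varepsilon)=-\varepsilon^{-1}v\cdot\nabla W-v\cdot\nabla a_v+\langle v\cdot\nabla a\rangle+O(\kappa G).
$$

Add the transport terms and use $\langle v\cdot\nabla a\rangle=-\Delta\Phi(W)$. ∎

The next bound is independent of the data outside a ball.

**Lemma 2.** *For $R,M>0$ there are $C,\varepsilon_0>0$ with the following property. If $g\in L^\infty_{\rm loc}$, $g\le M$ in $B_R$ and $\varepsilon\le\varepsilon_0$, then*

$$u^\varepsilon\le C(1+t)^{1/\alpha}\quad\text{in }B_{R/2}\times[0,\infty).$$

*Proof.* In $B_R$ take $\lambda=R^2-|x|^2$ and $W=(N(1+t)/\lambda^2)^{1/\alpha}$. Lemma 1 applies with $\Lambda=\Lambda(n,\alpha,R)$, $\Gamma=\Lambda N/\alpha$ and $\kappa\le\varepsilon R^2/N$. Moreover,

$$W_t=(N/\alpha)G,\qquad|\Delta\Phi(W)|\le C_0G,$$

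with $C_0$ independent of $N$. Fix $N\ge\alpha(C_0+1)$ so large that $W\ge2M$. For small $\varepsilon$, $W^\varepsilon$ is a supersolution in all of $B_R\times[0,\infty)$, and $W/2\le W^\varepsilon\le2W$.

For fixed $\varepsilon$ and $T$, the solution $u^\varepsilon$ is bounded on $B_R\times[0,T]$, while $W\to\infty$ at $\partial B_R$. Comparison in $B_{R'}$, with $R'$ close to $R$, gives $u^\varepsilon\le2W$. ∎

## 3. Compactness

**Proposition 3.** *Let $g\in L^\infty_{\rm loc}$ and $T>0$. If $\alpha=1$, assume also that*

$$\liminf_{\varepsilon\to0}\ \operatorname*{ess\,inf}_{B_R\times[0,T]}w^\varepsilon>0\quad\text{for every }R.$$

*Then every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon\Rightarrow w$ on $[0,T]$, where $w$ is a locally bounded solution of (2). If $w$ is locally bounded away from zero, it is classical.*

*Proof.* Here "local" refers to sets $B_R\times[0,T]$. By Lemma 2, $u^\varepsilon$ is locally bounded, uniformly for small $\varepsilon$. Put

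$$
\Theta=\varepsilon^{-1}\big(\max_vu^\varepsilon_v-\min_vu^\varepsilon_v\big),\qquad J^\varepsilon=\varepsilon^{-1}\langle vu^\varepsilon\rangle,
$$

so that $|J^\varepsilon|\le\Theta$. Let $0\le\phi\in C_c^\infty(\mathbb R^n)$.

*Step 1: entropy.* For $1<p\le2$,

$$
\partial_t\langle(u^\varepsilon)^p\rangle+\varepsilon^{-1}\operatorname{div}\langle v(u^\varepsilon)^p\rangle=-D_p,\qquad D_p\ge c\,(w^\varepsilon)^{\alpha+p-2}\Theta^2,\tag{5}
$$

where the last expression is read as zero at vacuum. To see the inequality, symmetrize the collision sum and keep only the pair formed by the largest and smallest components.

The flux in (5) is bounded by

$$C(w^\varepsilon)^{p-1}\Theta\le C(w^\varepsilon)^{(p-\alpha)/2}D_p^{1/2}.$$

Testing with $\phi^2$ and using Young's inequality therefore bounds $D_p$ in $L^1_{\rm loc}$. Choose $p=(3-\alpha)/2$ if $\alpha<1$, and $p=2$ if $\alpha=1$. We obtain that

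$$
\Theta^2\ \text{ and }\ (w^\varepsilon)^{-(1-\alpha)/2}\Theta^2\ \text{ are bounded in }L^1_{\rm loc}.\tag{6}
$$

*Step 2: the limit equation.* The moment equations are

$$
\partial_tw^\varepsilon+\operatorname{div}J^\varepsilon=0,\qquad\varepsilon^2\partial_tJ^\varepsilon+\tfrac1n\nabla w^\varepsilon+\operatorname{div}E^\varepsilon=\varepsilon^{-1}\langle vQ(u^\varepsilon)\rangle,
$$

with $|E^\varepsilon|\le C\varepsilon\Theta$. The last right-hand side is locally $O(\Theta)$, and it equals

$$-(2w^\varepsilon)^\alpha J^\varepsilon+O(\varepsilon^\alpha\Theta^{1+\alpha}).$$

In particular $\nabla w^\varepsilon$ is precompact in space-time $H^{-1}_{\rm loc}$.

Pass to weak $L^2_{\rm loc}$ limits $w,J$. The div–curl lemma [M], applied to $(w^\varepsilon,J^\varepsilon)$ and $(w^\varepsilon,0)$, gives $(w^\varepsilon)^2\rightharpoonup w^2$. So $w^\varepsilon$ and every $u_v^\varepsilon$ converge to $w$ in $L^2_{\rm loc}$, and $\nabla w=-n(2w)^\alpha J$.

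If $\alpha<1$ and $E\subset\{w=0\}$ is bounded, (6) gives

$$\int_E|J^\varepsilon|\le C\Big(\int_E(w^\varepsilon)^{(1-\alpha)/2}\Big)^{1/2}\to0.$$

Thus $J=0$ a.e. on $\{w=0\}$. If $\alpha=1$, then $w$ is locally bounded away from zero. In both cases, letting $\delta\to0$ in

$$\nabla\Phi(w+\delta)=-\Big(\frac w{w+\delta}\Big)^\alpha J$$

gives $J=-\nabla\Phi(w)$.

*Step 3: uniformity in time.* For $|y|\le1$ put

$$\omega_\varepsilon(y,t)=\int\phi(x)\langle|u^\varepsilon(x+y,t)-u^\varepsilon(x,t)|\rangle\,dx.$$

Apply (3) to $u^\varepsilon$ and its translate, in both orders. The flux is at most $\Theta(x+y,t)+\Theta(x,t)$, so

$$\omega_\varepsilon(y,t)\le\omega_\varepsilon(y,s)+C\sqrt{t-s}\qquad(s<t).$$

Take $s=0$ if $t\le\tau$, and average over $s\in(t-\tau,t)$ otherwise. This gives

$$
\sup_t\omega_\varepsilon(y,t)\le\omega_\varepsilon(y,0)+\frac1\tau\int_0^T\omega_\varepsilon(y,s)\,ds+C\sqrt\tau .
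$$

By Step 2, the first two terms tend to zero as $y\to0$, uniformly along the subsequence. By the Kolmogorov–Riesz theorem, all the $w^\varepsilon(t)$ lie in a compact subset of $L^1_{\rm loc}$. The continuity equation makes $t\mapsto\int\phi w^\varepsilon$ uniformly Hölder. Hence $w^\varepsilon\to w$ in $C([0,T];L^1_{\rm loc})$, and $w$ solves (2).

Next let $e_\varepsilon(t)=\int\phi\langle(u^\varepsilon)^2\rangle$. By (5) and (6), $e_\varepsilon(t)\le e_\varepsilon(s)+C\sqrt{t-s}$. Also $e_\varepsilon$ converges in $L^1(0,T)$ to the continuous function $e=\int\phi w^2$. The same averaging gives $\limsup_\varepsilon\sup_{[t_0,T]}(e_\varepsilon-e)\le0$ for $t_0>0$. Therefore

$$\int\phi\langle(u^\varepsilon-w^\varepsilon)^2\rangle=e_\varepsilon-\int\phi(w^\varepsilon)^2\to0$$

uniformly on $[t_0,T]$.

The last assertion is interior regularity for bounded weak solutions of uniformly parabolic equations [LSU]. ∎

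## 4. The maximal solution and the case $\alpha<1$

The next lemma follows the method of Herrero and Pierre [HP].

**Lemma 4.** *Let $w_1,w_2$ be solutions on $[0,T]$.*

*(a) If $\alpha<1$, $w_1\ge w_2$ and the initial data agree, then $w_1=w_2$.*

*(b) Suppose both are classical and $w_1(0)\le w_2(0)$. If $\alpha=1$, suppose also that $w_2\ge c/(1+|x|^2)$ for some $c>0$. Then $w_1\le w_2$.*

*Proof.* Put $z=(w_1-w_2)_+$ and $Z=(\Phi(w_1)-\Phi(w_2))_+$. Then

$$0\le z(t)\le\Delta\int_0^tZ\,ds,$$

by subtraction in (a) and by Kato's inequality in (b).

If $\alpha<1$, let $m=1-\alpha$; then $Z\le Cz^m$. If $\alpha=1$, let $m=\frac12$; then $Z\le C((1+|x|^2)z)^m$.

For $R\ge1$ take a cutoff $\phi$, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\Delta\phi|\le CR^{-2}\phi^m$. A high power of a standard cutoff will do. By Hölder's inequality, $y=\int z\phi$ satisfies

$$y(t)\le CR^q\int_0^ty^m\,ds,$$

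where $q=n\alpha-2$ if $\alpha<1$, and $q=\frac n2-1$ if $\alpha=1$. In both cases it follows that

$$
y_R(t):=\int_{B_R}z(t)\,dx\le C_TR^{n-2/\alpha}.
$$

If $\alpha<1$, the function $\int_0^tZ\,ds$ is nonnegative and subharmonic, and its mean over $B_R$ is $O(R^{-2m/\alpha})$. Hence it vanishes.

If $\alpha=1$, we also have $Z\le C(1+|x|^2)z$, so $y_R(t)\le C\int_0^ty_{2R}\,ds$. Iterating $j$ times gives

$$y_R(t)\le C_T(2^jR)^{n-2}\frac{(Ct)^j}{j!},$$

which tends to zero as $j\to\infty$. ∎

**Construction of $S$.** Let $g\in L^\infty_{\rm loc}$, and let $u^{\varepsilon,\delta}$ solve (1) with datum $g+\delta$. Then $u^{\varepsilon,\delta}\ge\delta$. Proposition 3 and Lemma 4(b) give

$$
u^\varepsilon\le u^{\varepsilon,\delta}\Rightarrow w_\delta\quad\text{on }[0,\infty),\tag{7}
$$

where $w_\delta$ is the unique classical solution with datum $w_0+\delta$ and $w_\delta\ge\delta$.

By Lemma 4(b), $w_\delta$ decreases as $\delta\downarrow0$, and its limit $Sw_0$ dominates every classical solution with datum $w_0$. Applying (4) to data independent of $v$ gives

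$$
\|(S_tw_0-S_t\tilde w_0)_+\|_1\le\|(w_0-\tilde w_0)_+\|_1.\tag{8}
$$

So $S$ extends to $L^1_{\rm loc}$, and (8) persists. From (4) and (8) we get a reduction principle:

**(R)** If $\|g^j-g\|_1\to0$ and convergence to the maximal solution holds on $I$ for each $g^j$, then it holds on $I$ for $g$.

**Proof of Theorem A for $\alpha<1$.** Let $g\in L^\infty_{\rm loc}$. By monotone convergence, $Sw_0$ solves (2). Every subsequential limit $w$ from Proposition 3 also solves (2), and $w\le Sw_0$ by (7). Lemma 4(a) gives $w=Sw_0$. General data follow from (R), and the limit still solves (2) because $\Phi$ is Hölder continuous.

By Lemma 4(a), $S$ commutes with increasing limits of the data. On $L^1\cap L^\infty$ it gives the unique bounded integrable distributional solution [BC]. Thus $Sw_0$ is the increasing limit of the standard solutions with truncated data, that is, the Herrero–Pierre solution. ∎

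**From now on $\alpha=1$**, so that $Q_v(u)=\langle u^2\rangle-u_v^2$.

For $\mu\ge1$, Lemma 4(b) gives $w_\delta(x,t)\le\mu w_\delta(x,t/\mu)$. This is the Aronson–Bénilan property:

$$
w_\delta(t)/t\ \text{ and }\ S_tw_0/t\ \text{ are nonincreasing in }t.\tag{9}
$$

**Lemma 5.** *If $t>0$ and $S_tw_0\ne0$, then $Sw_0$ solves (2) on $[0,t]$.*

*Proof.* First let $w_0\in L^\infty_{\rm loc}$ and $\delta\le1$. The functions $H_\delta=\int_0^t\Phi(w_\delta)\,ds$ decrease as $\delta\downarrow0$, and $\Delta H_\delta\ge-w_0-1$. So $H_\delta+C_R|x|^2$ is a decreasing family of subharmonic functions on $B_R$. Its limit is either locally integrable or identically $-\infty$.

By (9), $2nH_\delta\ge t\log S_tw_0-t$. This excludes the second alternative for large $R$. Since $\Phi(w_\delta)$ is locally bounded above, $\Phi(w_\delta)\to\Phi(Sw_0)$ in $L^1_{\rm loc}(\mathbb R^n\times[0,t])$, and the equation passes to the limit.

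For general $w_0$, use increasing locally bounded approximations and monotone convergence. ∎

## 5. The plane: selection of the maximal solution

In this section $n=2$. The next proposition is the key estimate. Since $\rho=4w$, the rate $\pi$ for $w$ is the rate $4\pi$ for $\rho$.

**Proposition 6.** *Let $g$ be bounded and supported in $B_{R_0}$, and put $M=\int w_0$. For all $T,\eta>0$ there is $R$ such that, for all small $\varepsilon$,*

$$
\int_{B_R}w^\varepsilon(t)\,dx\ge M-\pi t-\eta\qquad(0\le t\le T).
$$

*Proof.* Fix $\theta\in(0,1)$, then $\gamma\in(0,1]$ with $\theta(1+2\gamma)<1$. Constants below may depend on $g,T,\theta,\gamma$, but not on $\varepsilon$. Put $R_\varepsilon=\varepsilon^{-\theta}$ and $\Omega=B_{R_\varepsilon}$.

Let $f$ solve the problem with collisions switched off outside $\Omega$:

$$
\partial_tf_v+\varepsilon^{-1}v\cdot\nabla f_v=\varepsilon^{-2}\mathbf 1_\Omega Q_v(f),\qquad f(0)=g .
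$$

It is constructed along characteristics exactly as for (1), and it conserves mass. Particles that leave the convex set $\Omega$ never return. So the incoming values on $\partial\Omega$ vanish, and comparison gives $f\le u^\varepsilon$ in $\Omega$.

For $t\le T$, the component $f_v(t)$ vanishes outside $\Omega+[0,T/\varepsilon]v$. This set has area at most $CR_\varepsilon/\varepsilon$. We shall estimate the escaped mass

$$m(t)=\int_{\mathbb R^2\setminus\Omega}\langle f(t)\rangle\,dx.$$

*Step 1: tightness inside $\Omega$.* Let $\lambda=(1+|x|^2)^{1/2}$ and $W=N\lambda^{-2-\gamma}\exp(-\lambda^{-\gamma})$, with $N$ so large that $W\ge2g$. Then

$$
\Delta\log W=-2(2+\gamma)\lambda^{-4}-\gamma^2\lambda^{-2-\gamma}+\gamma(2+\gamma)\lambda^{-4-\gamma}\le-\gamma^2\lambda^{-2-\gamma}.
$$

In Lemma 1 we have $G=\lambda^{-2}$ and $\Gamma=0$. Also $\kappa\lambda^\gamma\le C\varepsilon\lambda^{1+2\gamma}\to0$ uniformly in $\Omega$. Thus $W^\varepsilon$ is a stationary supersolution in $\Omega$ for small $\varepsilon$, and

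$$
f\le C\lambda^{-2-\gamma}\quad\text{in }\Omega\times[0,T].\tag{10}
$$

*Step 2: entropy with the sharp constant.* Put $J=\varepsilon^{-1}\langle vf\rangle$. We use the elementary inequality

$$(a^2-b^2)(\log a-\log b)\ge2(a-b)^2$$

and Bessel's inequality for the orthonormal functions $1,\sqrt2\,v_1,\sqrt2\,v_2$ on $V$. They give

$$
-\varepsilon^{-2}\langle Q(f)\log f\rangle\ge2\varepsilon^{-2}\big(\langle f^2\rangle-\langle f\rangle^2\big)\ge4|J|^2 .
$$

Consequently

$$
4\int_0^t\!\!\int_\Omega|J|^2\le\int\langle g\log g\rangle-\int\langle f\log f\rangle(t).
$$

To justify this at vacuum, multiply the equation by $\log(f+\delta)$, let $\delta\to0$ and use Fatou's lemma.

Inside $\Omega$ we have $-f\log f\le Cf^{1-\gamma/4}$, whose integral is bounded by (10). Outside $\Omega$ we use

$$-f\log f\le f\log(R_\varepsilon/\varepsilon)+\varepsilon/R_\varepsilon$$

on the support of $f$, together with the bound on its area. Hence

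$$
4\int_0^t\!\!\int_\Omega|J|^2\le m(t)\log(R_\varepsilon/\varepsilon)+C.\tag{11}
$$

*Step 3: capacity.* Test the continuity equation with

$$\psi=\min\Big\{1,\frac{\log_+(|x|/R_0)}{\log(R_\varepsilon/R_0)}\Big\}.$$

This function vanishes on the support of $g$ and equals $1$ outside $\Omega$. Therefore

$$
m(t)^2\le\Big(\int_0^t\!\!\int_\Omega J\cdot\nabla\psi\Big)^2\le\frac{2\pi t}{\log(R_\varepsilon/R_0)}\int_0^t\!\!\int_\Omega|J|^2 .
$$

Insert (11) and use $m\le M$. We get

$$
m(t)^2\le\frac\pi2\Big(1+\frac1\theta\Big)t\,m(t)+\frac C{\log(1/\varepsilon)}.
$$

So $m(t)\le\frac\pi2(1+\frac1\theta)t+o(1)$, uniformly on $[0,T]$. By mass conservation and (10),

$$
\int_{B_R}w^\varepsilon(t)\ge\int_{B_R}\langle f(t)\rangle\ge M-\frac\pi2\Big(1+\frac1\theta\Big)t-CR^{-\gamma}-o(1).
$$

Choose $\theta$ close to $1$, then $R$ large, then $\varepsilon$ small. ∎

We use the following result of Topping and Yin [TY, Theorems 1.1 and 1.2], stated in our normalization.

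> Let $0\le w_0\in L^1_{\rm loc}(\mathbb R^2)$ and $T_*=\pi^{-1}\int w_0\in[0,\infty]$. There is a unique smooth positive solution $\Sigma w_0$ of $w_t=\frac14\Delta\log w$ on $(0,T_*)$ that attains $w_0$ weakly as a measure and whose metrics $w(t)|dx|^2$ are complete. If $T_*<\infty$, its mass is $\int w_0-\pi t$. Any smooth positive solution with initial measure at most $w_0\,dx$ has lifetime at most $T_*$ and lies below $\Sigma w_0$.

Extend $\Sigma w_0$ by zero for $t\ge T_*$. It is then weakly continuous on $[0,\infty)$.

**Proof of Theorem A for $\alpha=1$, $n=2$.**

*Step 1: $S=\Sigma$.* Let $w_0\in L^\infty_{\rm loc}$. Since $w_\delta\ge\delta$ is complete, $\Sigma w_0\le Sw_0\le w_\delta$. By interior estimates, $Sw_0$ is a smooth complete solution on $(0,T_*)$. The two bounds show that it attains $w_0$. So it equals $\Sigma w_0$ there. By (9) and the mass formula it vanishes for $t\ge T_*$. The case $w_0=0$ follows from (8).

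If $w_0^j\uparrow w_0\in L^1_{\rm loc}$, then $\Sigma w_0^j$ increases and is bounded by $\Sigma w_0$. The same argument shows that its limit is $\Sigma w_0$. Hence $S=\Sigma$ on $L^1_{\rm loc}$, and $S$ commutes with increasing limits. In particular

$$\int S_tw_0=\Big(\int w_0-\pi t\Big)_+,$$

also when the mass is infinite.

*Step 2: bounded, compactly supported data.* Write $w=Sw_0$. By Dini's theorem, $w_\delta\to w$ in $L^1_{\rm loc}$, uniformly on $[0,T]$. So (7) gives

$$\sup_{t\le T}\int_{B_R}(w^\varepsilon-w)_+\,dx\to0.$$

For large $R$, Proposition 6 and the mass formula now give

$$
\int_{B_R}|w^\varepsilon-w|=2\int_{B_R}(w^\varepsilon-w)_++\int_{B_R}w-\int_{B_R}w^\varepsilon\le o(1)+\eta,
$$

uniformly on $[0,T]$. For the components on $[t_0,T]$, use (7) and the identity

$$\langle|u^\varepsilon-w|\rangle=2\langle(u^\varepsilon-w)_+\rangle+w-w^\varepsilon.$$

*Step 3: general data.* If $g\in L^\infty_{\rm loc}$, then $u^\varepsilon$ lies between the solutions with data $g\mathbf 1_{B_j}$ and $g+1/j$. Their limits are $S(w_0\mathbf 1_{B_j})$ and $w_{1/j}$. Both converge monotonically to $Sw_0$, and by Dini's theorem they do so in $C([0,T];L^1_{\rm loc})$. Finally apply (R). ∎

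## 6. Logarithmic diffusion in dimensions $n\ge3$

We first show that a lower bound on a ball persists for a time of order $1/\log(1/\varepsilon)$, even if there is vacuum outside the ball. Lemma 1 does not apply near the vacuum, so we construct a subsolution directly.

**Lemma 7.** *There are $c_0,\varepsilon_0>0$, depending only on $n$, with the following property. If $g\ge0$ is continuous, $g\ge1$ in $B_1$ and $\varepsilon\le\varepsilon_0$, then*

$$u^\varepsilon\ge\tfrac12\quad\text{in }B_{1/2}\times[0,c_0/\log(1/\varepsilon)].$$

*Proof.* Put $L=\log(1/\varepsilon)$, $k=100n$ and $\sigma=9kL$. All $O$ and $o$ terms are uniform as $\varepsilon\to0$.

*Step 1: the profile.* For $1\le a<1/\varepsilon$ define

$$
\beta=kL\,a^{1/2}(a+L^2)^{\frac1L-\frac12},\qquad b=(1-\varepsilon a)\beta,\qquad\omega=\frac{2a}\beta\frac{d\beta}{da}=\frac{L^2+2a/L}{a+L^2}.
$$

For small $\varepsilon$ we have $\beta\le3kL$ and $\omega\le1$. We also have $\beta\omega\ge k/3$, because:

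- for $a\le L^2$, $\beta\ge k/\sqrt2$ and $\omega\ge\frac12$;
- for $a\ge L^2$, $\beta\ge kL/\sqrt2$ and $\omega\ge2/L$.

Put $E=b\beta\omega$, so that $b\le3E/k$.

Let $a(\xi)$, for $\xi\le\frac12$, solve

$$a'=-2ab,\qquad a(\tfrac12)=1.$$

From now on primes denote $\xi$-derivatives. The function $a$ is decreasing and stays in $[1,1/\varepsilon)$. Since

$$
\int_1^{3/(4\varepsilon)}\frac{da}{2ab}\le\frac2{kL}\int_1^{1/\varepsilon}\frac{1+La^{-1/2}}a\,da\le\frac6k<\frac18,
$$

we have

$$
\varepsilon a\ge\tfrac34\quad\text{for }\xi\le\tfrac38.\tag{12}
$$

Differentiation gives $\beta'=-b\beta\omega$ and

$$
b'=-b^2\omega+2\varepsilon ab\beta\le-E+\varepsilon\sigma ab,\qquad|b'|\le3\beta b.\tag{13}
$$

Define

$$
c=-\frac{b'+b^2}{2a}=-\Big(\frac12-\frac1L\Big)\frac{b^2}{a+L^2}-\varepsilon b\beta\le0 .
$$

Since $\varepsilon\le2/(a+L^2)$ and $\omega\ge L^2/(a+L^2)$, we have $|c|\le3E/L^2$. In particular $|c|=O(b/L)=O(1)$. Logarithmic differentiation of the two terms of $c$ gives $|c'|\le8\beta|c|$. Hence

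$$
|c|+|c'|+b|c|+c^2+\varepsilon\sigma(|b'|+|c'|)=o(E).\tag{14}
$$

*Step 2: the subsolution.* Let

$$\xi=\frac{|x|^2}2+\sigma t,\qquad D=\Big\{\xi<\frac12,\ 0\le t\le\frac1{4\sigma}\Big\}.$$

With $\mu=v\cdot x$, set

$$P_v=a-1+b\mu+c\mu^2 .$$

Extend $Q$ to negative arguments by its polynomial formula. We have $\langle\mu\rangle=\langle\mu^3\rangle=0$ and $\langle\mu^2\rangle=|x|^2/n$. Using $a'=-2ab$ and $b^2+2ac=-b'$, we obtain the exact identity

$$
\begin{aligned}
\mathcal K^\varepsilon[\varepsilon P]_v={}&\varepsilon\sigma(-2ab+b'\mu+c'\mu^2)+\frac{|x|^2}nb'+b(1-2\mu)\\
&+2c\Big(\mu-\mu^2+\frac{|x|^2}n\Big)+(c'+2bc)\mu^3+c^2(\mu^4-\langle\mu^4\rangle).
\end{aligned}
$$

By (13) and (14), this is at most

$$-\varepsilon\sigma ab+\Big(-\frac{|x|^2}n+\frac9k+o(1)\Big)E.$$

A component $P_v$ can be negative only if $\mu<0$ and $a\le1+2b=O(L)$. In that case $\omega=1-o(1)$. Since $\langle\mu_-^2\rangle=|x|^2/(2n)$, it follows that everywhere in $D$

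$$\langle P_-^2\rangle\le\Big(\frac{|x|^2}{2n}+o(1)\Big)E.$$

Where $P_v>0$, we therefore have

$$
\mathcal K^\varepsilon[\varepsilon P_+]_v=\mathcal K^\varepsilon[\varepsilon P]_v+\langle P_-^2\rangle\le-\varepsilon\sigma ab+\Big(-\frac{|x|^2}{2n}+\frac9k+o(1)\Big)E .
$$

For $|x|\ge\frac12$ this is negative because $9/k<1/(8n)$. For $|x|\le\frac12$ we have $\xi\le\frac38$, so (12) gives $\varepsilon\sigma ab\ge2E$, and it is again negative. Almost everywhere on $\{P_v\le0\}$ we have $\mathcal K^\varepsilon[\varepsilon P_+]_v=-\langle P_+^2\rangle\le0$. Thus $\varepsilon P_+$ is a subsolution in $D$.

*Step 3: comparison.* Initially $\varepsilon P_v\le\varepsilon a+\varepsilon\beta(1-\varepsilon a)\le1$. A characteristic entering through $\xi=\frac12$ has $\sigma+\mu/\varepsilon\le0$. There $\mu<0$ and $a=1$, so $P_v\le0$.

Hence $u^\varepsilon\ge\varepsilon P_+$ in $D$. By (12), $\varepsilon P\ge\frac34-O(\varepsilon L)$ for $|x|\le\frac12$. Take $c_0=1/(36k)$. ∎

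We now use Lemma 7 to supply boundary values on a rapidly shrinking ball.

**Proposition 8.** *Let $g_v=A/(R^2+|x|^2)$ for all $v$, where $A,R>0$, and let $T<nA/(n-2)$. There is $c>0$ such that, for small $\varepsilon$,*

$$u^\varepsilon\ge\frac c{1+|x|^2}\qquad\text{for }|x|\le c/\varepsilon,\ 0\le t\le T.$$

*Proof.* Choose $\eta>0$ such that

$$a(t):=A-\eta-\Big(\frac{n-2}n+2\eta\Big)t\ge\eta\quad\text{on }[0,T].$$

We shall choose $B$ large, then $N$ large, then $\varepsilon$ small. Define

$$
\ell(t)=Ne^{Bt},\qquad r(t)=\varepsilon^{-1}e^{-\ell(t)},\qquad\lambda^2=R^2e^{2Bt}+|x|^2,
$$

$$
X=\frac{|x|^2}{r(t)^2},\qquad Y=\frac{R^2e^{2Bt}}{\lambda^2},\qquad W=a(t)\lambda^{-2}e^{-X}.
$$

It suffices to prove $u^\varepsilon\ge W^\varepsilon\ge W/2$ in $D=\{|x|<r(t),\ 0\le t\le T\}$.

*Step 1: $W^\varepsilon$ is a subsolution.* We compute

$$
\lambda^2W_t=e^{-X}\big(a'-2aB(Y+\ell X)\big),\qquad-\lambda^2\Delta\Phi(W)=\frac{n-2}n+\frac2nY+\frac{\lambda^2}{r^2}.
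$$

In $D$ we have $e^{-X}\ge\max\{1/e,1-X\}$, and $\lambda^2/r^2=X+o(1)$ as $\varepsilon\to0$. For $N\ge1$ it follows that

$$
\lambda^2(W_t-\Delta\Phi(W))\le-2\eta+\Big(|a'|+1-\frac{2\eta B}e\Big)(X+Y)+o(1).
$$

Fix $B\ge1000/(\eta c_0)$ so large that the coefficient of $X+Y$ is negative.

Lemma 1 applies in $D$ with $\Lambda=\Lambda(n)$, $G=\lambda^{-2}$, $\Gamma=C\ell$ and $\kappa\le Ce^{-\ell}$. Here $C$ is independent of $N$ and $\varepsilon$. Since $\ell e^{-\ell}\le Ne^{-N}$, for large $N$ and small $\varepsilon$ we get

$$
\mathcal K^\varepsilon[W^\varepsilon]\le0,\qquad|W_v^\varepsilon/W-1|\le\min\{0.01,\eta/A\}\qquad\text{in }D.
$$

In particular $W^\varepsilon\le g$ at $t=0$.

*Step 2: the lateral boundary.* Put $\tau(t)=4/(B\ell(t))\ge\tau(T)$. Suppose that $u^\varepsilon\ge W^\varepsilon$ in $D\cap\{t\le t_1\}$, as is true for $t_1=0$.

Fix $t\le\min\{T,t_1+\tau(T)\}$. Write $r=r(t)$, let $|x_0|=r$, and put $t_0=(t-\tau(t))_+\le t_1$. We claim that

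$$
u^\varepsilon(\cdot,t_0)\ge m:=0.8\,a(t)/r^2\quad\text{in }B(x_0,r/10).\tag{15}
$$

On this ball $\lambda^2\le(1.21+o(1))r^2$. If $t_0=0$, (15) follows from the initial datum. If $t_0>0$ and $N\ge8$, then

$$\log\frac{r(t_0)}r=\ell(t)\big(1-e^{-4/\ell(t)}\big)\ge3.$$

So at time $t_0$ the ball lies in $D$, and $X\le0.01$ on it. Then (15) follows from the induction hypothesis, because $0.99\,e^{-0.01}/1.21>0.8$.

The rescaled function

$$\tilde u(y,s)=m^{-1}u^\varepsilon\Big(x_0+\frac{ry}{10},\,t_0+\frac{mr^2s}{100}\Big)$$

solves (1) with parameter

$$\tilde\varepsilon=\frac{10\varepsilon}{mr}=\frac{12.5\,e^{-\ell(t)}}{a(t)}.$$

For large $N$ we have $\tilde\varepsilon\le\varepsilon_0$ and $\log(1/\tilde\varepsilon)\le2\ell(t)$. So Lemma 7 applies. In the original variables it covers a time span of at least

$$\frac{0.008\,\eta c_0}{2\ell(t)}\ge\tau(t).$$

Therefore

$$
u^\varepsilon(x_0,t)\ge0.4\,\frac{a(t)}{r^2}>\frac{1.01}e\,\frac{a(t)}{r^2}\ge W^\varepsilon(x_0,t).
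$$

Comparison extends the inequality $u^\varepsilon\ge W^\varepsilon$ up to time $\min\{T,t_1+\tau(T)\}$. Finitely many steps finish the proof. ∎

**Proof of Theorem B(a).** Let $0<T<T_-$, and choose $A<A_-$ with $T<nA/(n-2)$. By dominated convergence,

$$\big\|\big(A/(R^2+|x|^2)-g_v\big)_+\big\|_1\to0\quad\text{as }R\to\infty.$$

By (R), it suffices to prove convergence for $g\in L^\infty_{\rm loc}$ with $g\ge A/(R^2+|x|^2)$.

For such $g$, comparison and Propositions 8 and 3 show that every sequence $\varepsilon\to0$ has a subsequence converging on $[0,T]$ to a classical solution $w\ge c/(1+|x|^2)$. By (7), $w\le Sw_0\le w_\delta$. These bounds and interior estimates show that $Sw_0$ is also classical. Lemma 4(b) gives $Sw_0\le w$. So $w=Sw_0$, and the whole family converges.

For the original datum, $S_Tw_0$ differs by an integrable function from a function of infinite mass. It is therefore nonzero, and Lemma 5 shows that $Sw_0$ solves (2) on $[0,T]$. ∎

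**Proof of Theorem B(b).** We use spherical means, in the spirit of the nonexistence results of [V, DP2]. Let $A>A_+$ and $t>nA/(n-2)$. We claim that $S_tw_0=0$. By (8), we may assume for this purpose that $w_0$ is bounded and that $w_0\le A|x|^{-2}$ for large $|x|$.

By uniqueness of $w_\delta$, the map $S$ commutes with the scaling $w\mapsto r^2w(x_0+r\,\cdot)$. Take $r=|x_0|/2$. Lemma 2, which passes to $S$ through (7), gives

$$
S_sw_0(x)\le C|x|^{-2}\qquad\text{for }s\le t\text{ and large }|x|.\tag{16}
$$

Suppose $S_tw_0\ne0$. By Lemma 5, the function $H=\int_0^t\Phi(S_sw_0)\,ds$ satisfies

$$\Delta H=S_tw_0-w_0\ge-w_0.$$

Its Laplacian is locally bounded, so $H\in C^1$. For large $r$ its spherical mean obeys

$$\overline H'(r)\ge-\frac A{(n-2)r}-Cr^{1-n}.$$

Combining this with (16), we get

$$
-\frac A{n-2}\log r-C\le\overline H(r)\le-\frac tn\log r+C .
$$

Letting $r\to\infty$ contradicts $t>nA/(n-2)$.

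Thus $S_tw_0=0$ for all $t>T_+$. If $g\in L^\infty_{\rm loc}$, then (7) and Dini's theorem give $u^\varepsilon\Rightarrow0$ on $(T_+,\infty)$. For general $g$, apply (R) with locally bounded approximations $g^j\le g$. ∎
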